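\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{First order covariance inequalities on the lattice:\\
a discrete Kannan--Lov\'asz--Simonovits theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a variance inequality of Chernoff--Cacoullos type for random vectors in $\N^d$, with a constant that does not depend on $d$. The only assumption is a discrete form of log-concavity, and no positive lower bound on curvature is needed. The weight is the covariance matrix plus an explicit diagonal term. The best constant lies between $C_d$ and $C_d+1$, where $C_d$ is the Kannan--Lov\'asz--Simonovits constant of $\R^d$, which was recently shown to be bounded. The inequality has the Kannan--Lov\'asz--Simonovits theorem as a scaling limit and contains, up to a constant, the spectral gap of the basis exchange walk on a matroid. We deduce dimension-free Stein factors, discrete matrix-valued Stein kernels, and two-sided bounds on the relaxation time of the exchange walk on the lattice points of a polymatroid base polytope.
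\end{abstract}

\section{Introduction}

Chernoff's inequality \cite{Che} bounds the variance of a function of a standard normal variable by the mean square of its derivative. Cacoullos \cite{Cac} and Klaassen \cite{Kla} found weighted versions for other laws, continuous and discrete. Ernst, Reinert and Swan \cite{ERS} derived these bounds from one covariance identity and identified the weights with solutions of Stein equations. For an integer-valued $X$ with mass function $p$, and $\Delta^-f(x)=f(x)-f(x-1)$, their basic example is
\begin{equation}\label{eq:cac}
\frac{\E[\tau(X)\Delta^-f(X)]^2}{\Var[X]}\le \Var[f(X)]\le \E\big[\tau(X)(\Delta^-f(X))^2\big],
\end{equation}
where $\tau(x)=p(x)^{-1}\sum_{j\ge x}(j-\E X)p(j)$ is the Stein kernel. Linear functions give equality. The proof uses the order of the real line, and the theory is univariate.

For densities on $\R^d$ there are now good substitutes. The Brascamp--Lieb inequality \cite{BL} uses the curvature of the potential as a weight, and Fathi \cite{Fat} constructed a matrix-valued Stein kernel that plays the role of $\tau$. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that, under log-concavity alone, the covariance matrix is an admissible weight. To state this, let $C_d$ be the least constant such that
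\begin{equation}\label{eq:kls}
\Var[g(Z)]\le C_d\,\E\ip{\Cov[Z]\,\nabla g(Z)}{\nabla g(Z)}
\end{equation}
for every $Z$ with a log-concave density on $\R^d$ and every locally Lipschitz $g$ with $\E[g(Z)^2]<\infty$. Klartag \cite{Kl} proved $C_d=O(\log d)$, and the conjecture was settled in 2026.

\begin{thm}[KLS theorem, \cite{BKL,BK}]\label{thm:kls}
$\sup_d C_d<\infty$.
\end{thm}

The proof of Bizeul, Klartag and Lehec \cite{BKL} builds on a criterion of Song and Zhang. Balasubramanian and Kasiviswanathan \cite{BK} obtain $C_d\le25$.

On the lattice, the available dimension-free results are analogues of the curvature bounds. Caputo, Dai Pra and Posta \cite{CDP} and Johnson \cite{Joh} developed discrete Bakry--\'Emery criteria. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} proved a spectral gap for laws whose generating polynomial is homogeneous and strongly log-concave, among them the uniform law on the bases of a matroid. The closest work to ours is that of Chen and Wang \cite{CW}, who prove Poincar\'e and Brascamp--Lieb inequalities for ultra-log-concave and $c$-log-concave laws in high dimension. Such bounds degenerate where the curvature vanishes. This already happens for the uniform law on $\{0,\dots,L\}$ with $L$ large, and more generally for the lattice points of a large polymatroid. On $\R^d$, flat laws of this kind are what \eqref{eq:kls} is designed for. To our knowledge no lattice counterpart of \eqref{eq:kls} was known, and we prove one here.

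We work under the multivariate form of log-concavity introduced by Gurvits \cite{Gur}, stated as Assumption A in Section~\ref{sec:lc}. For $d=1$ it says that $p$ is a log-concave sequence without internal zeros. In any dimension it holds when $\log p$ is M$^\natural$-concave, and for fine discretizations of smooth, strongly log-concave densities. For $f:\Z^d\to\R$, let $\Delta^-f(x)$ be the vector with coordinates $\Delta_i^-f(x)=f(x)-f(x-e_i)$.

\begin{thm}[Discrete KLS inequality]\label{thm:main}
Let $X\in\N^d$ satisfy Assumption A. Put $\Sigma=\Cov[X]$ and
\[
\Gamma(x)=\Sigma+\diag\big(x_i+2\E X_i+8\big)_{1\le i\le d}.
\]
Then, for every $f:\Z^d\to\R$,
\begin{equation}\label{eq:main}
\Var[f(X)]\le (C_d+1)\,\E\ip{\Gamma(X)\,\Delta^-f(X)}{\Delta^-f(X)}.
\end{equation}
In particular, \eqref{eq:main} holds with a universal constant. No constant smaller than $C_d$ is valid for all such $X$ and $f$.
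\end{thm}

The paper makes two contributions.
\begin{itemize}
\item \emph{Covariance inequalities.} Theorem~\ref{thm:main} gives a version of \eqref{eq:cac} in every dimension, with $L^2$ bounds on solutions of the Stein equation (Corollary~\ref{cor:stein}). It also shows that linear functions determine the spectral gap of a natural family of lattice Dirichlet forms, up to universal constants (Corollary~\ref{cor:linear}).
\item \emph{A link between discrete and continuous differentiation.} We observe $X$ through independent gamma variables and obtain a log-concave vector $Y$. The gradient of $\E[f(X)\mid Y]$ is an average of $\Delta^-f$ plus an error. The error is controlled by the curvature of the law of $Y$, which is exactly the term left unused in Bochner's formula. This is what lets the full matrix $\Sigma$ appear in \eqref{eq:main}.
\end{itemize}

Theorem~\ref{thm:kls} is an input, and we do not reprove it. Nor do we know whether the diagonal term of $\Gamma$ can be replaced by a constant multiple of the identity; see Section~\ref{sec:open}. The use of a continuous auxiliary field to study a discrete measure is familiar from the work of Bauerschmidt and Bodineau \cite{BB}. Related correspondences between log-concave sequences and functions, for $d=1$, appear in \cite{Gur,KL}.

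Section~\ref{sec:diff} sets up the two kinds of differentiation. Section~\ref{sec:cov} proves \eqref{eq:main} and its consequences for Stein's method. Section~\ref{sec:weights} discusses the weight, proves the last assertion of Theorem~\ref{thm:main}, and treats the exchange walk. Two technical proofs are deferred to the appendix.

\section{Discrete and continuous differentiation}\label{sec:diff}

We write $\N=\{0,1,\dots\}$, $\Omega=(0,\infty)^d$ and $\one=(1,\dots,1)$. For $x\in\N^d$ put $|x|=\sum_ix_i$, $x!=\prod_ix_i!$ and $y^x=\prod_iy_i^{x_i}$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{HS}$. Variances take values in $[0,\infty]$.

\subsection{Log-concavity on the lattice}\label{sec:lc}

An entire function with nonnegative Taylor coefficients is \emph{strongly log-concave} if each of its partial derivatives, of any order including zero, either vanishes identically or is log-concave on $\Omega$.

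\medskip
\noindent\textbf{Assumption A.} The vector $X$ takes values in $\N^d$, has mass function $p$, and its exponential generating function
\[
P(y)=\sum_{x\in\N^d}p(x)\frac{y^x}{x!}
\]
is strongly log-concave.

\medskip
The next proposition follows from the theory of Lorentzian polynomials \cite{BH}; the deduction is in the appendix. For M$^\natural$-concave functions we refer to \cite{Mur}.

\begin{prop}[Sufficient conditions]\label{prop:ex}
Assumption A holds in each of the following cases.
\begin{enumerate}
\item[(i)] $P$ is a Lorentzian polynomial.
\item[(ii)] $\log p$ is M$^\natural$-concave.
\item[(iii)] $p>0$ on $\N^d$ and, for every $x\in\N^d$,
\begin{equation}\label{eq:local}
\left(1-\frac{p(x)\,p(x+e_i+e_j)}{p(x+e_i)\,p(x+e_j)}\right)_{1\le i,j\le d}\succeq0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{exm}
Case (i) includes the law of the content of a uniformly random semistandard Young tableau of given shape \cite{HMMS}. Case (ii) includes the uniform law on the lattice points of an integral polymatroid or of its base polytope. It also includes independent log-concave integer variables conditioned on their sum. Condition \eqref{eq:local} is the lattice form of $\nabla^2(-\log p)\succeq0$. Up to the reflection $x\mapsto-x$, it is the case $c=0$ of the $c$-log-concavity studied in \cite{Joh,CW}.
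\end{exm}

\subsection{A Poisson-type inequality}

The next lemma concerns \emph{ordinary} generating functions, for which strong log-concavity is a much stronger hypothesis than Assumption A. The result is essentially known \cite{ALOV,CW}. We need it for functions defined beyond the support, so we give a proof, following the localization method of Chen and Eldan \cite{CE}.

\begin{lma}\label{lma:ulc}
Let $K\in\N^d$ and suppose that $G(z)=\E[z^K]$ is entire and strongly log-concave. Then, for every $f:\Z^d\to\R$,
\[
\Var[f(K)]\le\sum_i\E\big[K_i\,(\Delta_i^-f(K))^2\big].
\]
\end{lma}

\begin{proof}
By truncation we may assume that $f$ is bounded.

Suppose first that $R\in\N^d$ has an entire generating function that is log-concave on $\Omega$, and let $m=\E R$. The Hessian of the logarithm of this function at $\one$ is $\Cov[R]-\diag(m)$, so $\Cov[R]\preceq\diag(m)$. For a bounded random variable $\xi$, put $\theta_i=\Cov[\xi,R_i]/m_i$, with $\theta_i=0$ if $m_i=0$. Cauchy--Schwarz applied to $\Cov[\xi,\ip\theta R]$ gives
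\begin{equation}\label{eq:bessel}
\sum_{i:\,m_i>0}\frac{\Cov[\xi,R_i]^2}{m_i}\le\Var[\xi].
\end{equation}

View $K$ as a collection of $|K|$ particles. For $t\in[0,1)$, keep each particle independently with probability $t$, and call the result $K^t$. Let $F(z)=\E[f(K)z^K]$, and let $G_b$ and $F_b$ be the values of $\partial^bG$ and $\partial^bF$ at $(1-t)\one$. Then
\[
\PP(K^t=b)=\frac{t^{|b|}}{b!}G_b,\qquad \varphi_b:=\E[f(K)\mid K^t=b]=\frac{F_b}{G_b},
\]
where we set $\varphi_b=0$ if $G_b=0$. Consider
\[
U(t)=\E\,\Var[f(K)\mid K^t]=\E[f(K)^2]-\sum_b\frac{t^{|b|}}{b!}G_b\varphi_b^2 .
\]
We have $\frac{d}{dt}G_b=-\sum_iG_{b+e_i}$, and likewise for $F_b$. Since $G$ is entire and $f$ is bounded, we may differentiate term by term. This gives
\[
-U'(t)=\sum_b\frac{t^{|b|}}{b!}\sum_iG_{b+e_i}(\varphi_{b+e_i}-\varphi_b)^2 .
\]
Given $K^t=b$, the vector $R=K-b$ has generating function $\partial^bG((1-t)z)/G_b$, which is log-concave. Its mean is $m_i=(1-t)G_{b+e_i}/G_b$, and
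\[
\Cov[f(K),R_i\mid K^t=b]=m_i(\varphi_{b+e_i}-\varphi_b).
\]
By \eqref{eq:bessel}, $-U'(t)\le U(t)/(1-t)$. Hence $U(t)/(1-t)$ is nondecreasing, and
\[
\Var[f(K)]\le\frac{U(t)}{1-t}\le\frac{\E[(f(K)-f(K^t))^2]}{1-t}
\le\sum_i\E\big[K_i(\Delta_i^-f(K))^2\big]+2(1-t)\|f\|_\infty^2\E[|K|^2].
\]
The last step distinguishes whether one particle or at least two were removed. Let $t\to1$.
\end{proof}

\subsection{The gamma lift and a representation of its gradient}

Let $X$ satisfy Assumption A and put $K=X+2\cdot\one$. Given $X$, let $Y_1,\dots,Y_d$ be independent, with $Y_i$ gamma distributed with shape $K_i+1$ and scale $1$. The conditional density of $Y$ given $K=k$ is
\[
\gamma_k(y)=e^{-\sum_iy_i}\,\frac{y^k}{k!}.
\]
The shift by $2$ serves only to make $1/Y_i$ square integrable:
\begin{equation}\label{eq:neg}
\E[Y_i^{-2}\mid K]=\frac1{K_i(K_i-1)} .
\end{equation}
The density of $Y$ on $\Omega$ is
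\[
e^{-V(y)}=e^{-\sum_iy_i}Q(y),\qquad Q(y)=\sum_k\PP(K=k)\frac{y^k}{k!}.
\]

\begin{lma}[The lift]\label{lma:lift}
The function $Q$ is strongly log-concave. In particular $Y$ is log-concave, and $X$ has moments of all orders. With $s_i=\E X_i+3$ and $S=\diag(s_i)$, the matrix $A=\Cov[Y]$ satisfies
\begin{equation}\label{eq:A}
A=\Sigma+S,\qquad A_{ii}\le s_i^2 .
\end{equation}
\end{lma}

\begin{proof}
Let $I_i$ denote integration in the $i$th variable from $0$ to $y_i$. By Pr\'ekopa's theorem on marginals \cite{Pre}, $I_i$ preserves log-concavity on $\Omega$. We have $Q=I_1^2\cdots I_d^2P$. So each partial derivative of $Q$ is obtained by applying some of the $I_i$ to a partial derivative of $P$. This proves the first claim. Log-concave vectors have all moments, and $\E[Y\mid X]=X+3\cdot\one$, so $X$ has all moments too. The formula for $A$ is the law of total covariance. Finally, $Y_i$ is nonnegative and log-concave with mean $s_i$, and such a variable satisfies $\E[Y_i^2]\le2(\E Y_i)^2$; see \cite{BMP}.
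\end{proof}

Let $\E_y$, $\Var_y$ and $\Cov_y$ refer to conditioning on $Y=y$. The conditional law of $K$ has ordinary generating function
\[
z\mapsto Q(y_1z_1,\dots,y_dz_d)/Q(y),
\]
so Lemma~\ref{lma:ulc} applies to it. The \emph{deficit}
\begin{equation}\label{eq:deficit}
\delta_y(f,h)=\sum_i\E_y\big[K_i\,\Delta_i^-f(X)\,\Delta_i^-h(X)\big]-\Cov_y[f(X),h(X)]
\end{equation}
is therefore a positive semidefinite bilinear form on functions of at most linear growth. On linear functions it equals the curvature of $V$, which is the key to the next lemma.

\begin{lma}[Representation of the gradient]\label{lma:rep}
Let $f$ be bounded and $g(y)=\E_y[f(X)]$. Then $g$ is smooth and bounded on $\Omega$, and $\nabla g(Y)$ is square integrable. For $y\in\Omega$ and $v\in\R^d$,
\begin{equation}\label{eq:rep}
\ip{\nabla g(y)}{v}=\sum_i\E_y\Big[\frac{K_i}{y_i}\,\Delta_i^-f(X)\Big]v_i-r(y,v),
\end{equation}
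where $r(y,v)$ is linear in $v$ and
\begin{equation}\label{eq:rem}
r(y,v)^2\le\delta_y(f,f)\,\ip{\nabla^2V(y)v}{v}.
\end{equation}
\end{lma}

\begin{proof}
Put $m_i(y)=\E_y[K_i]$. Differentiating the power series gives
\[
\partial_ig=\frac{\Cov_y[f(X),K_i]}{y_i},\qquad
\partial_i\log Q=\frac{m_i}{y_i},\qquad
\partial_{ij}V=\frac{m_i\,\mathbb I[i=j]-\Cov_y[K_i,K_j]}{y_iy_j}.
\]
Since $V$ is convex, $\Var_y[K_i]\le m_i$. Together with \eqref{eq:neg} this yields
\[
\E[(\partial_ig(Y))^2]\le\|f\|_\infty^2\,\E[K_i/Y_i^2]\le\|f\|_\infty^2 .
\]
Let $\ell(x)=\sum_iv_ix_i/y_i$, so that $\Delta_i^-\ell=v_i/y_i$. The formulas above say that
\[
\ip{\nabla g(y)}v=\Cov_y[f(X),\ell(X)],\qquad \delta_y(\ell,\ell)=\ip{\nabla^2V(y)v}{v}.
\]
Hence \eqref{eq:rep} holds with $r(y,v)=\delta_y(f,\ell)$, and \eqref{eq:rem} is the Cauchy--Schwarz inequality for $\delta_y$.
\end{proof}

\subsection{The inverse Stein operator of the lift}

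The last ingredient is a form of the classical $L^2$ method. It provides a solution of the continuous Stein equation that obeys two bounds at once. We write $DJ=(\partial_jJ_i)_{i,j}$ for the Jacobian matrix of a vector field $J$. The proof is in the appendix.

\begin{lma}[Continuous Stein factors]\label{lma:flux}
Let $Y$ have density $e^{-V}$ on an open convex set in $\R^d$, with $V$ smooth and convex there, and let $A=\Cov[Y]$. Let $g$ be smooth, with $g(Y)$ and $\nabla g(Y)$ square integrable. Then there is a weakly differentiable vector field $J$ such that, with all functions evaluated at $Y$,
\begin{align}
\E\ip{\nabla g}{J}&=\Var[g],\label{eq:f1}\\
\E\ip{A^{-1}J}{J}&\le C_d\,\Var[g],\label{eq:f2}\\
\E\|A^{-1/2}(DJ)A^{1/2}\|_{HS}^2+\E\ip{\nabla^2V\,J}{J}&\le\Var[g].\label{eq:f3}
\end{align}
\end{lma}

\section{Covariance identities and inequalities}\label{sec:cov}

We first express the variance of the lifted function through the discrete gradient of $f$.

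\begin{prop}[First order identity]\label{prop:id}
Let $f$ be bounded, let $g$ and $r$ be as in Lemma~\ref{lma:rep}, and let $J$ be as in Lemma~\ref{lma:flux}. Then
\begin{equation}\label{eq:id}
\Var[g(Y)]=\E\ip{\Delta^-f(X)}{J(Y)}-\sum_i\E\big[\Delta_i^-f(X)\,\partial_iJ_i(Y)\big]-\E\big[r(Y,J(Y))\big].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:f2} and \eqref{eq:f3}, $J(Y)$ and $DJ(Y)$ are square integrable. By \eqref{eq:neg}, so is $K_i/Y_i$. Taking $v=J(y)$ in \eqref{eq:rep} and using \eqref{eq:f1},
\[
\Var[g(Y)]=\sum_i\E\Big[\Delta_i^-f(X)\,\frac{K_i}{Y_i}J_i(Y)\Big]-\E[r(Y,J(Y))].
\]
It remains to show that, whenever $\PP(K=k)>0$,
\begin{equation}\label{eq:ibp}
\E\Big[\frac{k_i}{Y_i}J_i(Y)\,\Big|\,K=k\Big]=\E\big[J_i(Y)-\partial_iJ_i(Y)\mid K=k\big].
\end{equation}
The functions $J_i\gamma_k$, $J_i\gamma_k/y_i$ and
\[
\partial_i(J_i\gamma_k)=\big(\partial_iJ_i+(k_i/y_i-1)J_i\big)\gamma_k
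\]
are Lebesgue integrable on $\Omega$. So, on almost every line in direction $e_i$, the function $J_i\gamma_k$ has limits at $0$ and at $\infty$. The first limit is zero because $J_i\gamma_k/y_i$ is integrable, and the second because $J_i\gamma_k$ is. Thus $\int_\Omega\partial_i(J_i\gamma_k)\,dy=0$, which is \eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Assume first that $f$ is bounded. Write $\xi=\Delta^-f(X)$ and $w=\Var[g(Y)]$, and set
\[
a=\E\ip{A\xi}{\xi},\qquad b=\sum_is_i\E[\xi_i^2],\qquad e=\sum_i\E[K_i\xi_i^2],\qquad \delta=\E[\delta_Y(f,f)].
\]
We bound the three terms in \eqref{eq:id}. For the first, \eqref{eq:f2} gives
\[
|\E\ip\xi{J}|\le\sqrt{C_d\,a\,w}.
\]
For the second, let $\Xi=\diag(\xi_i)$ and $M=A^{-1/2}(DJ)A^{1/2}$. Then
\[
\sum_i\xi_i\,\partial_iJ_i=\Tr(\Xi\,DJ)=\Tr\big(A^{-1/2}\Xi A^{1/2}M\big).
\]
By \eqref{eq:A} we have $A^{-1}\preceq S^{-1}$, and hence
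\[
\|A^{-1/2}\Xi A^{1/2}\|_{HS}^2
\le\Tr\big(A^{1/2}\Xi S^{-1}\Xi A^{1/2}\big)
=\sum_i\frac{A_{ii}}{s_i}\xi_i^2\le\sum_is_i\xi_i^2 .
\]
So the second term is at most $\sqrt{b\,\E\|M\|_{HS}^2}$ in absolute value. By \eqref{eq:rem}, the third is at most $\sqrt{\delta\,\E\ip{\nabla^2V\,J}{J}}$. By \eqref{eq:f3} and Cauchy--Schwarz, these two bounds add up to at most $\sqrt{(b+\delta)w}$. Therefore
\[
w\le\big(\sqrt{C_d\,a}+\sqrt{b+\delta}\,\big)^2\le(C_d+1)(a+b+\delta).
\]
By \eqref{eq:deficit}, $\E\,\Var[f(X)\mid Y]=e-\delta\ge0$. The law of total variance now gives
\[
\Var[f(X)]=w+e-\delta\le(C_d+1)(a+b+e).
\]
Since $A+S+\diag(K_i)=\Gamma(X)$, this is \eqref{eq:main}.

For general $f$ we may assume that the right side of \eqref{eq:main} is finite. Then $\sum_i\E[(X_i+1)\xi_i^2]<\infty$. The truncations $f_n=\max(-n,\min(f,n))$ satisfy $|\Delta_i^-f_n|\le|\Delta_i^-f|$, so their right sides converge by dominated convergence. With $X'$ an independent copy of $X$, Fatou's lemma applied to $\frac12\E[(f_n(X)-f_n(X'))^2]$ finishes the proof.
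\end{proof}

We now return to Stein's method. Put $\Delta_i^+f(x)=f(x+e_i)-f(x)$ and
\[
\mathcal E(f)=\E\ip{\Gamma(X)\Delta^-f(X)}{\Delta^-f(X)}.
\]
We write $\Sigma^\dagger$ for the pseudo-inverse of $\Sigma$. The duality argument below is that of Courtade, Fathi and Pananjady \cite{CFP} for densities.

\begin{cor}[Stein factors and Stein kernels]\label{cor:stein}
Let $X$ satisfy Assumption A and put $C=C_d+1$.
\begin{enumerate}
\item[(i)] For every $h\in L^2(p)$ there is a vector field $F^h$, linear in $h$, such that
\[
\Cov[f(X),h(X)]=\E\ip{\Delta^-f(X)}{F^h(X)}\quad\text{whenever }\mathcal E(f)<\infty .
\]
It solves the Stein equation $-\sum_i\Delta_i^+(pF_i^h)=(h-\E[h(X)])\,p$ on $\Z^d$, and
\[
\E\ip{\Gamma(X)^{-1}F^h(X)}{F^h(X)}\le C\,\Var[h(X)].
\]
\item[(ii)] There is a matrix field $\tau$ such that $\Cov[X,f(X)]=\E[\tau(X)\Delta^-f(X)]$ whenever $\mathcal E(f)<\infty$. It satisfies
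\[
\E[\tau(X)]=\Sigma,\qquad \E[\tau(X)\Gamma(X)^{-1}\tau(X)^{T}]\preceq C\,\Sigma .
\]
For such $f$, with $c=\E[\tau(X)\Delta^-f(X)]$,
\[
\ip{\Sigma^\dagger c}{c}\le\Var[f(X)]\le C\,\mathcal E(f).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Consider the Hilbert space of vector fields $H$ with squared norm $\E\ip{\Gamma H}{H}$. By \eqref{eq:main}, the functional $\Delta^-f\mapsto\Cov[f(X),h(X)]$ is well defined on the subspace of discrete gradients, and has norm at most $\sqrt{C\Var[h(X)]}$. Let $H^h$ be its Riesz representative in the closure of that subspace, and put $F^h=\Gamma H^h$. Testing against indicators of points gives the Stein equation. This proves (i).

For (ii), let the $j$th row of $\tau$ be $F^h$ for $h(x)=x_j$. Testing against linear $f$ gives $\E[\tau]=\Sigma$, and applying (i) to linear $h$ gives the matrix bound. The lower variance bound is the orthogonal projection of $f(X)$ onto affine functions of $X$.
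\end{proof}

For $d=1$, the field $-F^h$ is the pseudo-inverse Stein operator $\mathcal L_p^+h$ of \cite{ERS}, and $\tau$ is the kernel in \eqref{eq:cac}.

\section{About the weight}\label{sec:weights}

\subsection{Linear functions and the continuous limit}

Suppose that $\Sigma\succeq c\,\diag(1+\E X_i)$ for some $c>0$. Then $\E[\Gamma(X)]\preceq(1+8/c)\Sigma$, so linear functions saturate \eqref{eq:main} up to a constant. For diagonal weights, this gives the following lattice form of the principle that linear functions determine the spectral gap.

\begin{cor}\label{cor:linear}
Let $X$ satisfy Assumption A, let $t_i\ge1+\E X_i$, and put $T=\diag(t_i)$ and $\kappa=\|T^{-1/2}\Sigma T^{-1/2}\|$. The best constant $B$ in
\[
\Var[f(X)]\le B\sum_i\E\big[(X_i+t_i)(\Delta_i^-f(X))^2\big]
\]
satisfies $\kappa/2\le B\le(C_d+1)(\kappa+8)$.
\end{cor}

\begin{proof}
For the upper bound, note that $\Gamma(x)\preceq(\kappa+8)\diag(x_i+t_i)$. For the lower bound, test linear functions and use $\E X_i\le t_i$.
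\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:main} always holds with a constant $B$ in place of $C_d+1$. We show that \eqref{eq:kls} then holds with the constant $B$.

By approximation, it suffices to treat $g\in C_c^\infty(\R^d)$ and densities $e^{-U}$ such that $\nabla^2U\succeq\varepsilon I$ for some $\varepsilon>0$ and the second and third derivatives of $U$ are bounded. To obtain such a density, restrict a log-concave density to a large ball, convolve it with a narrow Gaussian, and multiply by a wide one.

Fix $R>0$, and let $X^{(n)}$ have mass function proportional to $\exp(-U(x/n-R\one))$ on $\N^d$. The matrix in \eqref{eq:local} equals
\[
n^{-2}\nabla^2U(x/n-R\one)+O(n^{-3}),
\]
uniformly in $x$. So Assumption A holds for large $n$. As $n\to\infty$, the vector $X^{(n)}/n-R\one$ converges in law, and with all its moments, to the vector $Z_R$ with density proportional to $e^{-U}$ on $[-R,\infty)^d$. Hence $n^{-2}\Gamma(X^{(n)})\to\Cov[Z_R]$ in $L^1$. For $f(x)=g(x/n-R\one)$ we have
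\[
n\Delta^-f(x)=\nabla g(x/n-R\one)+O(1/n),
\]
again uniformly in $x$. Letting $n\to\infty$ and then $R\to\infty$ gives \eqref{eq:kls} with constant $B$.
\end{proof}

\subsection{The exchange walk}

Let $p$ be supported on $\{x\in\{0,\dots,L\}^d:|x|=r\}$. In the \emph{exchange walk}, each coordinate $i$ is selected at rate one. The state $x$ then moves to $x-e_i+e_j$, where $j$ is chosen with probability proportional to $p(x-e_i+e_j)$. This walk is reversible with respect to $p$. Let $t_{\rm rel}$ be the inverse of its spectral gap.

\begin{cor}\label{cor:walk}
If $p$ satisfies Assumption A and is not a point mass, then
\[
\|\Sigma\|\le t_{\rm rel}\le(C_d+1)\big(\|\Sigma\|+3L+8\big).
\]
In particular, $t_{\rm rel}$ is of order $\|\Sigma\|$, up to universal constants, whenever $\|\Sigma\|\ge L$.
\end{cor}

\begin{proof}
For $b\in\Z^d$ with $|b|:=\sum_ib_i=r-1$, let $\bar f(b)$ be the average of the values $f(b+e_j)$ with weights $p(b+e_j)$, and set $\bar f(b)=0$ if all these weights vanish. The Dirichlet form of the walk is
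\[
D(f)=\sum_b\sum_ip(b+e_i)\big(f(b+e_i)-\bar f(b)\big)^2 .
\]
Thus $D(f)$ is the minimum of $\sum_i\E[(\Delta_i^-f(X))^2]$ over all extensions of $f$ to $\Z^d$. Apply \eqref{eq:main} to a minimizing extension to get the upper bound. For $f(x)=\ip\theta x$, the linear extension shows that $D(f)\le\sum_i\theta_i^2$, which gives the lower bound.
\end{proof}

The corollary applies to the uniform law on the lattice points of any integral polymatroid base polytope. For $L=1$ these points are the bases of a matroid. In that case $P$ is also the ordinary generating function, so $\Sigma\preceq\diag(\E X_i)\preceq I$, and we recover the spectral gap of \cite{ALOV} up to a universal factor.

\subsection{What can and cannot be weakened}\label{sec:open}

\begin{rmk}[The hypothesis]
It is not enough that $p$ be the restriction of a log-concave function to the lattice. Take $p(x)$ proportional to $e^{-\beta(x_1-x_2)^2}$ on $\{0,1\}^2$, and $f(x)=\mathbb I[\max(x_1,x_2)\ge1]$. As $\beta\to\infty$, we have $\Var[f(X)]\to1/4$ and $\mathcal E(f)\to0$.
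\end{rmk}

\begin{rmk}[The diagonal term]
Some diagonal term is necessary. If $X$ is Bernoulli with mean $q$ and $f(x)=\mathbb I[x\ge1]$, then $\Var[f(X)]=\Sigma$, whereas $\Sigma\,\E[(\Delta^-f(X))^2]=q\Sigma$.

Our diagonal term is affine in $x$, like the Stein kernels of the Poisson and negative binomial laws. It is of lower order than $\Sigma$ in the continuous limit, but it can dominate when the mean is much larger than the variance. It comes from the variance of the gamma noise, and the present method does not remove it. We leave open whether \eqref{eq:main} holds with the weight $\Sigma+I$ and a universal constant.
\end{rmk}

\appendix
\section{Proofs from Section~\ref{sec:diff}}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
We use three results of Br\"and\'en and Huh \cite[Theorems 2.25, 2.30 and 3.14]{BH} on homogeneous polynomials with nonnegative coefficients.
\begin{enumerate}
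\item[(a)] Such a polynomial is Lorentzian if and only if its support is M-convex and each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue.
\item[(b)] It is Lorentzian if and only if it is strongly log-concave.
\item[(c)] If $\omega$ is M-concave on $\{\alpha\in\N^{d+1}:|\alpha|=n\}$, then $\sum_\alpha e^{\omega(\alpha)}w^\alpha/\alpha!$ is Lorentzian.
\end{enumerate}
Case (i) is (b). For the other two cases, put
\[
H_n(y_0,y)=\sum_{|x|\le n}p(x)\,\frac{y^x}{x!}\,\frac{y_0^{\,n-|x|}}{(n-|x|)!}.
\]
In case (ii), the function $(n-|x|,x)\mapsto\log p(x)$ is M-concave on $\N^{d+1}$ for large $n$, so $H_n$ is Lorentzian by (c). In case (iii), the support of $H_n$ is a full discrete simplex, which is M-convex. The Hessians of its derivatives of degree two are the matrices
\[
\begin{pmatrix}p(x)&p(x+e_j)\\ p(x+e_i)&p(x+e_i+e_j)\end{pmatrix}_{i,j}.
\]
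By \eqref{eq:local}, the Schur complement of the entry $p(x)$ is negative semidefinite. So $H_n$ is Lorentzian by (a).

In both cases $y\mapsto n!\,H_n(1,y/n)$ is strongly log-concave by (b). It converges to $P$ locally uniformly, with all derivatives, and strong log-concavity passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:flux}]
After the change of variables $y\mapsto A^{-1/2}y$ we may assume that $A=I$. Choose smooth bounded convex domains $D_n$ that increase to the domain of $V$ and whose closures lie inside it. Let $\E_n$ and $\Var_n$ refer to $Y$ conditioned on $D_n$. The covariance matrix $A_n$ of this conditional law tends to $I$, and $\Var_n[g]\to\Var[g]$.

Let $u_n\in C^\infty(\overline{D_n})$ solve
\[
\ip{\nabla V}{\nabla u_n}-\sum_i\partial_{ii}u_n=g-\E_n[g]
\]
with Neumann boundary condition. Integration by parts gives
\[
\E_n\ip{\nabla g}{\nabla u_n}=\Var_n[g],\qquad \E_n\ip{\nabla u_n}{\nabla u_n}=\E_n\big[u_n(g-\E_n[g])\big].
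\]
The conditional law is log-concave. So the second identity, Cauchy--Schwarz and \eqref{eq:kls} give
\[
\E_n\ip{\nabla u_n}{\nabla u_n}\le C_d\|A_n\|\Var_n[g].
\]
The weighted Reilly formula \cite[Theorem 1.1]{KM} states that $\Var_n[g]$ is the sum of
\[
\E_n\|\nabla^2u_n\|_{HS}^2+\E_n\ip{\nabla^2V\,\nabla u_n}{\nabla u_n}
\]
and a boundary integral of the second fundamental form of $\partial D_n$ evaluated on $\nabla u_n$. The boundary integral is nonnegative because $D_n$ is convex.

Extend $\nabla u_n$ and $\nabla^2u_n$ by zero outside $D_n$. They are bounded in $L^2(e^{-V})$, so along a subsequence they converge weakly to fields $J$ and $M$. Every compact subset of the domain eventually lies in $D_n$, so $M=DJ$ in the weak sense. Identity \eqref{eq:f1} follows by testing against $\nabla g$. Inequalities \eqref{eq:f2} and \eqref{eq:f3} follow from weak lower semicontinuity on compact subsets, where $\nabla^2V$ is bounded, and then monotone convergence.
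\end{proof}

\end{document}
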